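# Pointwise convergence of noncommutative Fourier series by resolvent domination

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the Hong–Wang–Wang criteria for maximal inequalities and almost uniform convergence of positive Fourier multipliers. From the given maps $T_j$ we form $L=\sum_j\lambda_j(1-T_j)$. A smoothed copy of $T_j$ is one term of a positive Neumann series for the resolvent of $L$, so the maximal ergodic theorem controls it. The smoothing error is small in $L_2$, and one interpolation finishes the proof. The semigroup, dilation and symmetry hypotheses of the original theorem are not needed. For amenable groups, the same idea gives an explicit finitely supported summation method that converges even on $L_1$.

## 1. Introduction

Let $(M,\tau)$ be a semifinite von Neumann algebra and let $L_p=L_p(M,\tau)$. A family $y_s$ tends to $0$ *almost uniformly* (a.u.) if for every $\varepsilon>0$ there is a projection $e$ with $\tau(1-e)<\varepsilon$ and $\|y_se\|_\infty\to0$. Using $\|ey_se\|_\infty$ instead defines *bilateral* almost uniform (b.a.u.) convergence. The maximal norm $\|\sup^+_sy_s\|_p$ is recalled in Section 2.

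### Previous results

Fix a unitary $U:L_2\to L_2(\Omega;H)$, where $H$ is a Hilbert space, and write $T_m=U^{-1}mU$ for $m\in L_\infty(\Omega)$. The basic example is a group von Neumann algebra, with $T_m\lambda(g)=m(g)\lambda(g)$. For $\ell:\Omega\to[0,\infty)$, constants $\alpha,\beta>0$ and an integer $\eta\ge1$, consider
$$|1-m_N|\le\beta\ell^\alpha2^{-N},\qquad |m_N|\le\beta2^N\ell^{-\alpha},\tag{A1}$$
$$|1-m_t|\le\beta\ell^\alpha/t,\qquad |m_t|\le\beta t\ell^{-\alpha},\qquad |\partial_t^km_t|\le\beta t^{-k}\quad(1\le k\le\eta).\tag{A2}$$
The derivative of order $\eta$ need only exist piecewise. Those of orders $0,\dots,\eta-1$ are understood to be continuous, as in [HWW], where the mean value theorem is applied to them.

The main theorem of Hong, Wang and Wang [HWW, Theorem 3.3], which contains their Criteria 1 and 2, is as follows.

> Suppose that $(T_{e^{-t\ell}})$ is a symmetric Markov semigroup with Rota's dilation property, and that the multipliers $T_{m_N}$ or $T_{m_t}$ are positive symmetric contractions on $M$. Then the $L_p$ maximal inequality holds for $1<p<\infty$ under (A1), and for $1+\frac1{2\eta}<p<\infty$ under (A2). In these ranges the means of $x\in L_p$ converge to $x$ b.a.u., and a.u. if $p\ge2$.

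They deduce that every countable amenable group has a finitely supported positive definite summation method that converges b.a.u. on $L_p$ for all $p>1$.

Their proof adapts the bootstrap method of [NSW, B, C]. It first obtains a Littlewood–Paley–Stein inequality with constant $O((p-1)^{-6})$, using dilations, martingale inequalities and $H^\infty$ functional calculus. It then combines restricted weak type estimates and Marcinkiewicz interpolation in a bootstrap over all exponents.

I know of no other proof of the general criterion. Wang, Xia and Yao [WXY] simplified the application to amenable groups, for $p>1$, by a transference method. For operator-valued convolutions on $\mathbb R^d$, related inequalities have been proved by noncommutative Calderón–Zygmund theory [LL, HWWX]. The second of these papers also obtains $L_1$ convergence for certain symbols pulled back along homomorphisms into $\mathbb R^d$.

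### Results of this paper

A *DS map* (Dunford–Schwartz map) is a positive linear contraction $T:M\to M$ with $\tau\circ T\le\tau$. It acts as a positive contraction on every $L_p$ [JX, Lemma 1.1]. For a family $(T_s)_{s\in S}$ with $S\subset\mathbb R$, consider two conditions.

**(H)** There is an orthogonal decomposition $L_2=\bigoplus_{\xi\in\Xi}H_\xi$, with $\Xi\subset[0,\infty)$, into subspaces invariant under every $T_s$, such that
$$\|1-T_s\|_\xi\le\beta\,\xi2^{-s},\qquad \xi\,\|T_s\|_\xi\le\beta\,2^s.$$
Here $\|\cdot\|_\xi$ is the operator norm on $H_\xi$.

**(S$_\eta$)** $S=\mathbb R$, and for each $s$ there is a polynomial $\Pi_s$ of degree $<\eta$, with coefficients in $B(L_2)$, such that $\|T_u-\Pi_s(u)\|_{B(L_2)}\le\beta|u-s|^\eta$ for all $u$.

**Theorem 1.** *Let $(T_s)_{s\in S}$ be DS maps satisfying (H). Assume either*

*(a) $S\subset\mathbb Z$ is unbounded above and $1<p\le\infty$; or*

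*(b) (S$_\eta$) holds for a real number $\eta>\frac12$, and $1+\frac1{2\eta}<p\le\infty$.*

*Then $\|\sup_s^+T_sx\|_p\le C\|x\|_p$ for all $x\in L_p$, where $C$ depends only on $p$, $\beta$ and, in case (b), $\eta$. As $s\to\infty$, we have $T_sx\to x$ b.a.u. if $p<\infty$, and a.u. if $2\le p<\infty$.*

**Theorem 1 contains the theorem of [HWW].** A positive symmetric contraction is a DS map, since $\tau(eTx)=\tau(T(e)x)\le\tau(x)$ for $x\ge0$ and projections $e$ of finite trace. Put
$$H_0=U^{-1}L_2(\{\ell=0\};H),\qquad H_\xi=U^{-1}L_2(\{\xi\le\ell^\alpha<2\xi\};H)\quad(\xi\in2^{\mathbb Z}).$$
Then (A1) gives (H), with constant $2\beta$, for $T_j=T_{m_j}$. Likewise (A2) gives (H) for $T_s=T_{m_{2^s}}$. It also bounds the $s$-derivatives of $m_{2^s}$ up to order $\eta$, so Taylor's formula gives (S$_\eta$). The convergence for $p=\infty$ in Criteria 1 and 2 follows as well, since there the trace is finite and $M\subset L_2$.

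In particular, $\ell$ may be any nonnegative measurable function. The maps in Theorem 1 need not be symmetric or commute with each other.

**Theorem 2.** *Every countable amenable group $\Gamma$ has finitely supported positive definite functions $m_N$, equal to $1$ at the identity and tending to $1$ pointwise, with the following properties on $M=VN(\Gamma)$. The family $(T_{m_N})$ satisfies the weak type $(1,1)$ maximal inequality and the $L_p$ maximal inequality for $1<p\le\infty$. Moreover, $T_{m_N}x\to x$ b.a.u. for all $x\in L_1$, and a.u. for all $x\in L_2$.*

The new ingredient is the domination inequality (3) below, used with weights $\lambda_j$ of arbitrarily slow geometric growth. To my knowledge, the weaker hypotheses of Theorem 1 and the endpoint $p=1$ in Theorem 2 are also new.

Generators of the form $\sum\lambda_j(1-T_j)$ are classical [AW]. In [HWW, Chapter 4] they are used to verify the hypotheses of the criterion; here they prove it. Trading a loss near $L_1$ for a gain in $L_2$ is a standard scheme (see [S]). Section 4 streamlines the dyadic refinement of [HWW, §3.4].

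## 2. Tools

We use three outside results: interpolation of maximal norms, the maximal ergodic theorem, and Kadison's inequality. All three also underlie the proof in [HWW]. For maps, $A\preceq B$ means that $B-A$ preserves positivity.

**Maximal norms.** By definition, $\|\sup_i^+y_i\|_p$ is the infimum of $\|a\|_{2p}\|b\|_{2p}$ over all factorizations $y_i=az_ib$ with $\|z_i\|_\infty\le1$. This is a complete norm, and it equals the supremum of the norms of the finite subfamilies. It is at most $\|a\|_p$ if $-a\le y_i\le a$ for all $i$. See [JX, §2].

For linear maps $A_i$, let $N_p(A_i)$ be the best constant in $\|\sup_i^+A_ix\|_p\le N_p(A_i)\|x\|_p$. Complex interpolation [JX, Proposition 2.5] gives
$$N_p\le N_r^{1-\theta}N_q^{\theta},\qquad \frac1p=\frac{1-\theta}r+\frac\theta q,\quad 1\le r<p<q\le\infty.\tag{1}$$
DS maps have $N_\infty\le1$, so it suffices to prove the maximal inequalities of Theorem 1 for $p<2$.

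We record two elementary facts. First, if each $A_s$ is a linear combination of the maps $B_u$ whose coefficients have absolute sum at most $C$, then $N_p(A_s)\le CN_p(B_u)$. Second, self-adjoint $y_i$ satisfy $\pm y_i\le(\sum_ky_k^2)^{1/2}$. Taking real and imaginary parts, we obtain for any family
$$\|{\sup_i}^+y_i\|_2\le2\Big(\sum_i\|y_i\|_2^2\Big)^{1/2}.\tag{2}$$

**The maximal ergodic theorem.** Let $P$ be a DS map, let $P_{(t)}=(1-t)\sum_{k\ge0}t^kP^k$ for $0\le t<1$, and let $x\ge0$.

* **(E$_p$)** (Junge–Xu [JX, Theorem 0.1(i)].) If $x\in L_p$ and $1<p<\infty$, there is $a\in L_p$ with $\|a\|_p\le C_p\|x\|_p$ and $P_{(t)}x\le a$ for all $t$.
* **(E$_1$)** (Yeadon [Y]; see [JX, Lemma 1.2].) If $x\in L_1$ and $\varepsilon>0$, there is a projection $e$ with $\tau(1-e)\le C_1\|x\|_1/\varepsilon$ and $\|eP_{(t)}(x)e\|_\infty\le\varepsilon$ for all $t$.

The constants do not depend on $P$. The cited statements concern the Cesàro means $M_k=\frac1{k+1}\sum_{i=0}^kP^i$. They imply the statements above because $P_{(t)}=(1-t)^2\sum_k(k+1)t^kM_k$ is a convex combination of these means.

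**Kadison's inequality** [K]. A DS map $T$ satisfies $(Tx)^2\le T(x^2)$ for self-adjoint $x\in M$, and hence by approximation for self-adjoint $x\in L_2$.

On $H_0$ every $T_s$ is the identity and all error terms below vanish. We therefore write estimates on $H_\xi$ only for $\xi>0$.

## 3. The maximal inequality in case (a)

Fix a finite nonempty set $J\subset S$ and an integer $n\ge1$. Put
$$\lambda_j=2^{j/(2n)},\qquad L=\sum_{j\in J}\lambda_j(1-T_j),\qquad R_\mu=\mu(\mu+L)^{-1}\quad(\mu>0).$$
Then $L=\Lambda(1-P)$, where $\Lambda=\sum_{j\in J}\lambda_j$ and $P=\Lambda^{-1}\sum_{j\in J}\lambda_jT_j$ is a DS map. Hence $R_\mu=P_{(t)}$ with $t=\Lambda/(\Lambda+\mu)$. So (E$_p$) and (E$_1$) apply to the family $(R_\mu)_{\mu>0}$.

**Lemma 3.** *For every $K\ge1$ there are maps $G_j^K$, $j\in J$, acting on all the spaces $L_p$, such that*

*(i) $-CK\,R_{K\lambda_j}\preceq G_j^K\preceq CK\,R_{K\lambda_j}$;*

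*(ii) $\sum_{j\in J}\|(T_j-G_j^K)x\|_2^2\le CK^{-2n}\|x\|_2^2$ for $x\in L_2$.*

*The constant $C$ depends only on $n$ and $\beta$. If $n=1$, then $G_j^K$ is a DS map.*

*Proof.* Fix $j$ and remove the $j$-th term from $L$. That is, set
$$A=L-\lambda_j(1-T_j),\qquad \nu=(K+1)\lambda_j,\qquad V_l=\nu(l\nu+A)^{-1}\quad(1\le l\le n).$$
We have $A=c-B$, where $c=\sum_{i\ne j}\lambda_i$ and $B=\sum_{i\ne j}\lambda_iT_i$. Therefore
$$V_l=\nu\sum_{k\ge0}(l\nu+c)^{-k-1}B^k.$$
So each $V_l$ is a DS map preserving every $H_\xi$, and $0\preceq V_l\preceq V_1$.

Since $K\lambda_j+L=(\nu+A)-\lambda_jT_j$, a second Neumann series gives
$$R_{K\lambda_j}=\frac K{K+1}\sum_{k\ge0}\frac{(V_1T_j)^kV_1}{(K+1)^k}.$$
Every term is a positive map. Keeping only the term $k=1$, we obtain
$$V_1T_jV_1\preceq4K\,R_{K\lambda_j}.\tag{3}$$

Define real numbers $c_l$, depending only on $n$, by the partial fraction expansion
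$$1-\frac{z^n}{(z+1)\cdots(z+n)}=\sum_{l=1}^n\frac{c_l}{z+l}.$$
Put
$$Q=\sum_{l=1}^nc_lV_l,\qquad G_j^K=QT_jQ.$$
For $n=1$ this is the DS map $V_1T_jV_1$. In general $0\preceq V_lT_jV_{l'}\preceq V_1T_jV_1$, so (3) proves (i).

For (ii), condition (H) gives
$$\|A\|_\xi\le\sum_{i\in\mathbb Z}2^{i/(2n)}\min(2,\beta\xi2^{-i})\le C\xi^{1/(2n)}.$$
Substituting $z=A/\nu$ in the partial fraction expansion gives $1-Q=(A/\nu)^nV_1\cdots V_n$. Hence
$$\|1-Q\|_\xi\le CK^{-n}(\xi2^{-j})^{1/2}.$$
Now $T_j-G_j^K=(1-Q)T_j+QT_j(1-Q)$, where $\|Q\|_\xi\le C$ and $\|T_j\|_\xi\le\min(1,\beta2^j/\xi)$. Therefore
$$\|T_j-G_j^K\|_\xi^2\le CK^{-2n}\min(\xi2^{-j},\,2^j/\xi).$$
The sum of these minima over $j\in\mathbb Z$ is at most $4$. Orthogonality of the $H_\xi$ now gives (ii). ∎

**Proof of the maximal inequality in case (a).** Given $1<p<2$, choose $1<r<p$ and write $\frac1p=\frac{1-\theta}r+\frac\theta2$. Choose $n$ with $n\theta>1-\theta$.

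Every element of $L_r$ is a combination of four positive ones. So Lemma 3(i) and the ergodic theorem give $N_r(G_j^K)\le CK$, and likewise $N_p(G_j^1)\le C$. By Lemma 3(ii),
$$T_j=G_j^1+\sum_{k\ge0}D_j^k\quad\text{in }B(L_2),\qquad D_j^k=G_j^{2^{k+1}}-G_j^{2^k}.$$
For fixed $k$ we have $N_r(D_j^k)\le C2^k$. By Lemma 3(ii) and (2), we also have $N_2(D_j^k)\le C2^{-nk}$. Thus (1) gives
$$N_p(D_j^k)\le C\,2^{k(1-\theta-n\theta)},$$
which is summable in $k$. Hence $\|\sup^+_{j\in J}T_jx\|_p\le C\|x\|_p$ on $L_p\cap L_2$, and by density on $L_p$. The constant does not depend on the finite set $J$, so the inequality holds for $S$. ∎

## 4. The maximal inequality in case (b)

Let $d=\lceil\eta\rceil$. For $k\ge0$ put $h=2^{-k}$, and call the intervals $[a,a+h)$ with $a\in h\mathbb Z$ the *$k$-cells*. On such a cell, let $s\mapsto I_s^k$ be the polynomial of degree $<d$ that interpolates $u\mapsto T_u$ at $a,a+h,\dots,a+(d-1)h$. By Lagrange's formula, $I_s^k$ is a combination of these $d$ maps, with coefficients bounded in terms of $d$.

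The difference $T_s-I_s^k$ does not change if we subtract a polynomial of degree $<d$ from $u\mapsto T_u$. Subtracting $\Pi_s$, $1$ and $0$ in turn, and using (S$_\eta$) and (H), we get
$$\|T_s-I_s^k\|_\xi\le C\min\big(2^{-k\eta},\ \xi2^{-s},\ 2^s/\xi\big).\tag{4}$$
By (H), this also holds for $k=-1$ if we put $I_s^{-1}=T_{\lfloor s\rfloor}$. Consequently
$$T_s=T_{\lfloor s\rfloor}+\sum_{k\ge0}E_s^k\quad\text{in }B(L_2),\qquad E_s^k=I_s^k-I_s^{k-1}.\tag{5}$$

*The $L_r$ bound.* Each $E_s^k$ is a combination, with bounded coefficients, of at most $2d$ maps $T_u$ with $u\in h\mathbb Z$. The grid $h\mathbb Z$ is a union of $2^k$ sets $c+\mathbb Z$ with $0\le c<1$. Each family $(T_{c+j})_{j\in\mathbb Z}$ satisfies (H) with constant $2\beta$. So case (a) gives
$$N_r(E_s^k)\le C2^k\qquad(r>1).$$

*The $L_2$ bound.* On each $k$-cell, $s\mapsto E_s^k$ is a polynomial of degree $<d$. It is therefore a combination, with bounded coefficients, of its values at the $d$ points of $Z_k=(h/d)\mathbb Z$ in that cell. A unit interval contains $O(2^k)$ points of $Z_k$. Grouping the points by their distance to $\log_2\xi$ and using (4), we find
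$$\sum_{u\in Z_k}\|E_u^k\|_\xi^2\le C2^k\sum_{i\ge0}\min(2^{-2k\eta},4^{-i})\le C(k+1)2^{-k(2\eta-1)}.\tag{6}$$
By orthogonality and (2), $N_2(E_s^k)\le C\sqrt{k+1}\,2^{-k(\eta-1/2)}$.

*Interpolation.* Let $1+\frac1{2\eta}<p<2$ and $\frac1p=\frac{1-\theta}r+\frac\theta2$. By (1), $\sum_kN_p(E_s^k)$ is finite as soon as $\theta(\eta+\frac12)>1$. As $r\downarrow1$,
$$\theta\left(\eta+\tfrac12\right)\to(2\eta+1)\left(1-\tfrac1p\right)>1.$$
So a suitable $r$ exists, and (5) together with case (a) proves the maximal inequality. ∎

## 5. Convergence

For a family $y=(y_s)$ in $L_p$, put
$$\rho(y)=\inf_e\Big(\tau(1-e)+\sup_s\|y_se\|_\infty\Big),$$
where $e$ runs over the projections of $M$. Define $\rho_b\le\rho$ in the same way with $ey_se$. Taking infima of sequences of projections shows two things.

* Both gauges are countably subadditive, for series that converge in $L_p$ at each $s$.
* We have $y_s\to0$ a.u. if and only if $\rho((y_s)_{s\ge N})\to0$ as $N\to\infty$. The same holds for b.a.u. convergence and $\rho_b$.

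Chebyshev's inequality gives
$$\rho(y)\le2\tau(a)^{1/3}\ \text{ if }|y_s|^2\le a\text{ for all }s,\qquad\quad \rho_b(y)\le3\|{\sup_s}^+y_s\|_p^{p/(p+1)}.\tag{7}$$
For the first bound, take $e=1_{[0,\varepsilon^2]}(a)$ with $\varepsilon=\tau(a)^{1/3}$. For the second, factor $y_s=az_sb$ with $\|z_s\|_\infty\le1$ and $\|a\|_{2p}^2=\|b\|_{2p}^2=\delta$. Then take $e=1_{[0,\varepsilon]}(aa^*)\wedge1_{[0,\varepsilon]}(b^*b)$ with $\varepsilon=\delta^{p/(p+1)}$.

We use the following form of the Banach principle.

**Lemma 4.** *Let $\varrho$ be $\rho$ or $\rho_b$, and let $B_s$ be bounded operators on $L_p$ indexed by a subset of $[0,\infty)$. Suppose that, for some $C,\kappa>0$, we have $\varrho((B_sx)_{s<N})\le C\|x\|_p^\kappa$ for all $N$ and $x$. Suppose also that $\varrho((B_sx)_{s\ge N})\to0$ for $x$ in a dense subspace. Then every $x\in L_p$ satisfies $\varrho((B_sx)_s)\le C'\|x\|_p^\kappa$ and $\varrho((B_sx)_{s\ge N})\to0$.*

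*Proof.* For $x$ in the subspace, split the family at $N$ and let $N\to\infty$. This gives $\varrho((B_sx)_s)\le C\|x\|_p^\kappa$. Write a general $x$ as $\sum_{k\ge0}x_k$, with $x_k$ in the subspace and $\|x_k\|_p\le2^{2-k}\|x\|_p$. Now apply countable subadditivity and dominated convergence. ∎

We complete the proof of Theorem 1 in three steps.

**Step 1: $p=2$ in case (a).** Apply Lemma 3 with $n=K=1$ and a finite set $J$. For self-adjoint $x\in L_2$, Kadison's inequality gives
$$(G_j^1x)^2\le G_j^1(x^2)\le CR_{\lambda_j}(x^2).$$
Applying (E$_1$) to $x^2$ at level $\|x\|_2^{4/3}$ yields $\rho((G_j^1x)_{j\in J})\le C\|x\|_2^{2/3}$. By Lemma 3(ii) and (7), the same bound holds for the family $(T_jx-G_j^1x)_{j\in J}$ and for the constant family $x$. Taking real and imaginary parts, we obtain
$$\rho((T_jx-x)_{j\in J})\le C\|x\|_2^{2/3}\qquad(x\in L_2),$$
uniformly in $J$.

If $x$ lies in a finite sum of the spaces $H_\xi$, then $\sum_{j\ge N}\|T_jx-x\|_2^2\to0$ by (H). Thus $T_jx\to x$ a.u., by (7) with $a=\sum_{j\ge N}|T_jx-x|^2$. Lemma 4 extends this to all $x\in L_2$.

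**Step 2: $p=2$ in case (b).** Let $N$ be an integer and $s\ge N$. Expressing $E_s^k$ through its values on $Z_k$, as in Section 4, gives
$$|E_s^kx|^2\le C\sum_{u\in Z_k,\ u\ge N}|E_u^kx|^2.$$
By (5) and (7),
$$\rho\big((T_sx-T_{\lfloor s\rfloor}x)_{s\ge N}\big)\le C\sum_{k\ge0}\Big(\sum_{u\in Z_k,\ u\ge N}\|E_u^kx\|_2^2\Big)^{1/3}.$$
The right side tends to $0$ as $N\to\infty$, by (6) and dominated convergence. With Step 1, this shows that $T_sx\to x$ a.u.

**Step 3: other exponents.** If $2<p<\infty$ and $\varepsilon>0$, write
$$x=x1_{(\varepsilon,\infty)}(|x|)+x1_{[0,\varepsilon]}(|x|).$$
The first term is in $L_2$ and the second has operator norm at most $\varepsilon$. Hence $\limsup_N\rho((T_sx-x)_{s\ge N})\le2\varepsilon$, which proves a.u. convergence.

If $p<2$, apply Lemma 4 to $\rho_b$ and $B_s=T_s-1$, $s\ge0$. Its first hypothesis follows from the maximal inequality and (7). Its second holds on $L_p\cap L_2$ by Steps 1 and 2. This proves Theorem 1. ∎

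## 6. Amenable groups: proof of Theorem 2

This proof does not use Theorem 1. Let $(F_j)_{j\ge1}$ be a Følner sequence and put $\phi_j(g)=|F_j\cap gF_j|/|F_j|$. These functions are finitely supported and positive definite, and they tend to $1$ pointwise. Pass to a subsequence for which $\psi=\sum_{j\ge1}(1-\phi_j)$ is finite everywhere, and let $\psi_N=\sum_{j>N}(1-\phi_j)$.

For $\mu>0$ and $N\ge0$, the function $\mu/(\mu+\psi_N)$ is positive definite. For partial sums of $\psi_N$ this follows from the geometric series, and positive definiteness passes to pointwise limits. Define
$$m_N=\Big(\frac1N\sum_{j=1}^N\phi_j\Big)\cdot\frac N{N+\psi}\cdot\frac{2N}{2N+\psi_N}\;=\;\frac{2N}{N+\psi}-\frac{2N}{2N+\psi_N}.$$
The two expressions agree because $(2N+\psi_N)-(N+\psi)=\sum_{j\le N}\phi_j$.

The first expression shows that $m_N$ is finitely supported, positive definite and equal to $1$ at the identity. The second shows that $m_N\to1$ pointwise and that
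$$0\preceq T_{m_N}\preceq2R_N,\qquad\text{where now } R_\mu=T_{\mu/(\mu+\psi)}.$$

Fix $\Lambda\ge1$ and let $P=R_\Lambda$, which is a DS map. Comparing symbols gives $R_N=P_{(1-N/\Lambda)}P$ for $N\le\Lambda$. So (E$_p$) proves the $L_p$ maximal inequality for $N\le\Lambda$, uniformly in $\Lambda$, and hence for all $N$. Similarly, (E$_1$) and Kadison's inequality give
$$\rho_b((T_{m_N}x)_{N\le\Lambda})\le C\|x\|_1^{1/2},\qquad \rho((T_{m_N}x)_{N\le\Lambda})\le C\|x\|_2^{2/3}.$$

On the group algebra $\mathbb C\Gamma$ we have $T_{m_N}x\to x$ in operator norm. Lemma 4, applied to $T_{m_N}-1$, now yields both convergence statements. It also yields $\rho_b((T_{m_N}x)_{N\ge1})\le C\|x\|_1^{1/2}$. Applying this last bound to $\varepsilon^{-2}\|x\|_1\,x$ produces a projection $e$ with
$$\tau(1-e)\le C\|x\|_1/\varepsilon,\qquad \sup_N\|eT_{m_N}(x)e\|_\infty\le C\varepsilon.$$
This is the weak type $(1,1)$ inequality. ∎

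## 7. Companion statements

The main proofs are complete. We add short derivations of two variants from [HWW]. Their variant for multipliers that are both operator-valued and non-positive is not treated here.

**Non-positive multipliers, $p\ge2$** ([HWW, Theorem 3.2]). Suppose that the maps $T_{e^{-t\ell}}$ are DS maps. Suppose that the multipliers $T_s$ satisfy (A1) or (A2), but are only assumed to be uniformly bounded on $M$. Then the maximal inequality and a.u. convergence hold for $2\le p<\infty$.

Indeed, Theorem 1(a) applies to $P_j=T_{\exp(-2^{-j}\ell)}$, $j\in\mathbb Z$, whose symbols satisfy (A1) with $\alpha=\beta=1$. With $v=\ell^\alpha2^{-j}$, the symbol of $T_j-P_{\lfloor j/\alpha\rfloor}$ is bounded by $C\min(v,1/v)^{\min(1,1/\alpha)}$. Hence
$$\sum_j\|(T_j-P_{\lfloor j/\alpha\rfloor})x\|_2^2\le C\|x\|_2^2.$$
By (2) and (7), both conclusions on $L_2$ pass from $(P_j)$ to $(T_j)$. Under (A2) they pass to real $s$ by the $L_2$ bound of Section 4 and Step 2, which do not use positivity. Interpolation with $p=\infty$ and the truncation in Step 3 give $p>2$.

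**Operator-valued symbols and non-tracial states** (the positive cases of [HWW, Theorems 3.14 and 3.18]). Condition (H) already allows operator-valued symbols: give the $i$-th block the frequency $\xi=\|\ell(i)\|^\alpha$.

Now let $\varphi$ be a normal faithful state with density $D$, and let $L_p$ denote Haagerup's spaces. Let $(T_j)_{j\ge0}$ be unital completely positive $\varphi$-preserving maps that commute with the modular group and satisfy (H). Such maps act on $L_p$ by
$$D^{\vartheta/p}yD^{(1-\vartheta)/p}\mapsto D^{\vartheta/p}T_j(y)D^{(1-\vartheta)/p},$$
independently of $\vartheta\in[0,1]$. The facts about maximal norms in Section 2, and (E$_p$) for such maps, remain valid [JX, §7], [HJX]. Section 3 uses nothing else, so the maximal inequality holds for $1<p<\infty$.

Put $B_j=T_j-1$. Then
$$\|{\sup_{j\ge N}}^+B_jx\|_p\to0\qquad(x\in L_p,\ 1<p<\infty).\tag{8}$$
For $p=2$ this follows from (H) and (2) on each $H_\xi$, and then from density. For other $p$, interpolation gives it for $x=D^{1/2p}yD^{1/2p}$ with $y\in M$, and density again gives the rest.

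Let $p>2$ and $x=yD^{1/p}$, with $y$ analytic for the modular group. The Schwarz inequality for $T_j$ gives
$$|B_jx|^2\le D^{1/p}\big(B_j(y^*y)-B_j(y^*)y-y^*B_j(y)\big)D^{1/p}.$$
Since $yD^{1/p}\in D^{1/p}M$, statement (8) at exponent $p/2$ applies to each of the three terms. Thus $\|\sup^+_{j\ge N}|B_jx|^2\|_{p/2}\to0$. This extends to all $x\in L_p$ by density, using $|T_jx|^2\le T_j(|x|^2)$ and the maximal inequality on $L_{p/2}$.

In the notation of [JX], the sequence $(B_jx)$ therefore lies in $L_p(M;c_0)$, and in $L_p(M;c_0^c)$ when $p>2$. By [JX, Lemma 7.10], these give respectively bilateral almost sure and almost sure convergence of $T_jx$ to $x$.
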